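# A PTAS for Winning Strategies in Colonel Blotto Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a polynomial time approximation scheme for maximizing the probability of winning a target weight in the discrete Colonel Blotto game. If some mixed strategy secures weight $u$ with probability $p$ against every opponent, our algorithm finds one that secures weight $(1-\epsilon)u$ with probability $(1-\epsilon)p$. There is no restriction on the weights, the target, the probability or the size of the support. The previous guarantee, due to Behnezhad et al. (2018), loses a logarithmic factor, and approximation schemes were known only for strategies of constant support. When the target is a constant fraction of the total weight, as in a majority election, we lose nothing in the probability. Both results follow from a structural theorem: up to shuffling battlefields of nearly equal weight, each player can be confined to polynomially many allocations.

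## 1 Introduction

In the Colonel Blotto game, introduced by Borel [7], two players simultaneously divide their troops among weighted battlefields, and each battlefield goes to the player who sends more troops to it. The game has exponentially many pure strategies. Nevertheless, if the players maximize the *expected* weight that they win, optimal strategies can be found in time polynomial in the numbers of troops and battlefields [1, 4]. Approximation schemes for continuous and multiplayer variants have also been obtained recently [5, 6].

In the best known application of the game, however, the expected weight is the wrong objective. A presidential candidate wants to reach 270 electoral votes with the largest possible probability. Behnezhad et al. [2] therefore call a strategy *$(u,p)$-maxmin* if it wins weight at least $u$ with probability at least $p$ against every strategy of the opponent. This probability depends on the joint distribution of the troops over all battlefields, so the linear programs of [1, 4], which work with marginals, do not apply. This raises the question: *can $(u,p)$-maxmin strategies be approximated arbitrarily well in polynomial time?*

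Two partial answers are known. The paper [2] gives a polynomial time algorithm with a logarithmic approximation factor. A later paper [3] gives an approximation scheme for the case in which both the output and the benchmark randomize over a constant number of allocations. That benchmark can be far from the optimum. Suppose that there are $2m$ battlefields of unit weight and that one troop faces $m$ troops. The single troop can win a battlefield with probability $1/2$, but any strategy supported on at most $m$ allocations can be defeated with certainty.

We answer the question affirmatively. For every fixed $\epsilon>0$, if a $(u,p)$-maxmin strategy exists, we find in polynomial time

(a) a $((1-\epsilon)u,(1-\epsilon)p)$-maxmin strategy (Theorem 3.2); and

(b) a $(u-\epsilon W,\,p)$-maxmin strategy, where $W$ is the total weight (Theorem 3.3).

Guarantee (a) holds even if $u$ is a vanishing fraction of $W$ and $p$ is exponentially small. As in earlier work on the discrete game, the running time is polynomial in the numbers of troops, rather than in their logarithms.

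**Overview of Techniques:** After rounding, the weights take logarithmically many values, and we shuffle battlefields of equal weight at random. An allocation is then a list of histograms, one for each weight. Rounding the histograms separately leaves quasi-polynomially many possibilities. To obtain polynomially many, we must describe the whole list with logarithmically many bits. Two difficulties arise.

(i) The opponent's budget cannot be perturbed. One troop facing $k-1$ troops on $k$ battlefields wins with probability $1/k$, and facing $k$ troops it never wins. We therefore round the *gaps* in the opponent's defense. We deepen none of them, and we pay for the rounding by making them slightly more numerous. This changes the winning probability by only a factor close to one.

(ii) Our own player may use logarithmically many troop levels for each weight, hoping to find poorly defended battlefields. We show that the opponent can be assumed to satisfy a dichotomy at every scale. Either all battlefields of small weight are guarded, and the low levels are useless, or most of their weight is weakly defended, and a cheap random probe replaces the low levels. In both cases a constant number of levels suffices for each small weight.

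Several ingredients come from earlier work. Capping and rounding the weights, and separating heavy from light battlefields, are from [3]. Shuffling equal battlefields is classical; see, e.g., [10]. Paying for rounding by discarding one group of a sorted list adapts an idea of Fernandez de la Vega and Lueker [9]. The counting in Lemma 4.2 follows the guessing technique of Chekuri and Khanna [8].

## 2 Definitions and Notation

There are $k$ battlefields with positive integer weights $w_1,\dots,w_k$ of total $W$. We write $w(I)=\sum_{i\in I}w_i$. An *allocation* is a vector $x$ of nonnegative integers indexed by the battlefields, and its *cost* is $|x|=\sum_i x_i$. The *attacker* chooses $x$ with $|x|\le n$, and the *defender* chooses $y$ with $|y|\le m$. As in [3], ties go to the defender, so the attacker wins weight

$$U(x,y)=w(\{i: x_i>y_i\}).$$

For $0<u\le W$, let

$$\operatorname{val}(u)=\max_\mu\ \min_{|y|\le m}\ \Pr_{x\sim\mu}[U(x,y)\ge u],$$

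where $\mu$ ranges over the attacker's mixed strategies. This is the largest $p$ for which a $(u,p)$-maxmin strategy exists. Put $N=k+n+m$.

We use an accuracy parameter $\eta\le 1/100$ such that $R=1/(12\eta)$ is an integer. All constants in $O(\cdot)$ are absolute.

**Definition 2.1** The *rounded game at scale $B$* is obtained as follows. Replace $w_i$ by $\min(w_i,B)/B$, and discard the battlefields whose weight is now below $\eta/k$. Round each remaining weight down to an integer power of $1+\eta$, and then down to a multiple of $\eta^2/k$.

The discarded battlefields weigh at most $\eta$ in total, and the two roundings preserve a fraction at least $1-2\eta$ of each remaining weight. Hence, for $u\le B$ and every set $I$, the new weights $\tilde w$ (taken to be zero on discarded battlefields) satisfy

$$\tilde w(I)\le w(I)/B,\qquad\text{and}\qquad w(I)\ge u\ \Rightarrow\ \tilde w(I)\ge u/B-3\eta. \tag{1}$$

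In a rounded game we drop the tilde. A *class* is a maximal set of battlefields of equal weight. There are $K=O(\eta^{-1}\log(k/\eta))$ classes, and $k_c$ denotes the size of class $c$. A battlefield or class is *heavy* if its weight per battlefield is at least $\eta^2$, and *light* otherwise. There are $O(\eta^{-1}\log(1/\eta))$ heavy classes.

A *shuffle* is a permutation of the battlefields that preserves every class. For a uniformly random shuffle $\pi$, let

$$P_t(x,y)=\Pr_\pi[U(\pi x,y)\ge t].$$

This quantity does not change if $x$ or $y$ is shuffled. Finally, for an allocation $y$, define $y^\downarrow$ by

$$y_i^\downarrow=\begin{cases}y_i-\lfloor\eta y_i\rfloor=\lceil(1-\eta)y_i\rceil,& i\text{ light},\\ y_i,& i\text{ heavy}.\end{cases}$$

## 3 Statement of Results

### 3.1 A Structural Theorem

The following theorem is proved in Sections 4–6.

**Theorem 3.1** Consider a rounded game, and let $\delta=4\sqrt\eta$. In time $(N/\eta)^{O(\eta^{-3}\log(1/\eta))}$ one can list sets of allocations $\mathcal X$ and $\mathcal Y$, with $|x|\le n$ for all $x\in\mathcal X$ and $|y^\downarrow|\le m$ for all $y\in\mathcal Y$, that have the following properties.

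1. For every $x$ with $|x|\le n$ there is a random $x'\in\mathcal X$ such that, for all $y\in\mathcal Y$ and $t\le1$,
$$\mathbb E\,P_{t-\delta}(x',y)\ge(1-\delta)P_t(x,y^\downarrow).$$

2. For every $y$ with $|y|\le m$ there is $y'\in\mathcal Y$ such that, for all allocations $x$ and all $t\le 1$,
$$P_{t-\delta}(x,y)\ge(1-\delta)P_t(x,y').$$

3. Suppose that the rounded weights total at most $1$. Then for every $x$ with $|x|\le n$, some shuffle of a member of $\mathcal X$ is coordinatewise at least $x$ outside a set of weight at most $14\eta$.

### 3.2 The Approximation Schemes

Theorem 3.1 reduces the problem to a matrix game of polynomial size. Its entries can be computed exactly: by Lemma A.1, $P_t(x,y)$ is computable in polynomial time.

Our algorithms are deterministic. They output an explicit distribution on $\mathcal X$. The attacker draws an allocation from it, applies a uniformly random shuffle, and leaves the discarded battlefields empty. The running times below omit a polynomial factor in the bit length of the input.

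**Theorem 3.2** For every $\epsilon\in(0,1/2)$, a $((1-\epsilon)u,(1-\epsilon)\operatorname{val}(u))$-maxmin strategy can be computed in time $(N/\epsilon)^{O(\epsilon^{-6}\log(1/\epsilon))}$.

*Proof of Theorem 3.2:* Choose $\eta=\Theta(\epsilon^2)$ with $\eta\le\epsilon^2/100$. Form the rounded game at scale $B=u$, and put $t=1-3\eta$.

Let $\mu$ be optimal in the original game, and restrict it to the remaining battlefields. Every shuffle of a legal defense is legal. So (1) gives

$$\mathbb E_{x\sim\mu}P_t(x,y)\ge\operatorname{val}(u)\qquad\text{whenever }|y|\le m. \tag{2}$$

Consider the zero-sum game on $\mathcal X\times\mathcal Y$ with payoff $P_{t-\delta}$. The attacker may draw $x\sim\mu$ and play the random $x'$ of Property 1. Since $|y^\downarrow|\le m$ for $y\in\mathcal Y$, inequality (2) shows that this game has value at least $(1-\delta)\operatorname{val}(u)$. We compute an optimal strategy $\nu$ by linear programming.

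Now let $y$ be any legal defense, and take $y'$ from Property 2. Then

$$\mathbb E_{x\sim\nu}P_{t-2\delta}(x,y)\ge(1-\delta)\,\mathbb E_{x\sim\nu}P_{t-\delta}(x,y')\ge(1-\delta)^2\operatorname{val}(u).$$

Both $t-2\delta$ and $(1-\delta)^2$ are at least $1-\epsilon$. By (1), rounded weight $1-\epsilon$ corresponds to original weight at least $(1-\epsilon)u$. ∎

**Theorem 3.3** For every $\epsilon\in(0,1/2)$, a $(u-\epsilon W,\operatorname{val}(u))$-maxmin strategy can be computed in time $(N/\epsilon)^{O(\epsilon^{-3}\log(1/\epsilon))}$.

*Proof of Theorem 3.3:* Choose $\eta=\Theta(\epsilon)$ with $\eta\le\epsilon/100$. Form the rounded game at scale $B=W$, and put $t=u/W-3\eta$. Then (2) holds again, and the rounded weights total at most $1$.

Let $\mathcal X_n$ and $\mathcal X_m$ be the sets $\mathcal X$ constructed for the budgets $n$ and $m$. Consider the game on $\mathcal X_n\times\mathcal X_m$ with payoff $P_{t-14\eta}$. By Property 3, each legal attack $x$ has an $x'\in\mathcal X_n$ with $P_{t-14\eta}(x',y)\ge P_t(x,y)$ for all $y$. So this game has value at least $\operatorname{val}(u)$.

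Likewise, each legal defense $y$ has a $y'\in\mathcal X_m$ with $P_{t-28\eta}(x,y)\ge P_{t-14\eta}(x,y')$ for all $x$. An optimal strategy of the matrix game therefore wins original weight at least $u-31\eta W$ with probability at least $\operatorname{val}(u)$. ∎

In particular, for a majority target $u\ge W/2$ we obtain a $((1-2\epsilon)u,\operatorname{val}(u))$-maxmin strategy.

## 4 Overview of the Proof of Theorem 3.1

We first make precise the dichotomy described in the introduction. For $a\in\{0,\dots,n\}$, define the allocation $f(a)$ and the set $F_a$ by

$$f_i(a)=\begin{cases}\lfloor\eta^5aw_i\rfloor,& i\text{ light},\\ 0,& i\text{ heavy},\end{cases}\qquad F_a=\{i:f_i(a)\ge1\}.$$

The set $F_a$ is a union of light classes, and

$$|F_a|\le|f(a)|\le\eta^5a\,w(F_a). \tag{3}$$

Call $y$ *balanced* if, for every $a\in\{0,\dots,n\}$,

$$y\ge f(a)\qquad\text{or}\qquad\sum_{i\in F_a}y_i\le\eta^2a\,w(F_a). \tag{4}$$

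Shuffles preserve this property. The proof has two stages.

**Stage 1:** We replace an arbitrary defense by a balanced one with a short description. This gives $\mathcal Y$ and Property 2 (Section 5).

**Stage 2:** We replace an arbitrary attack by a random one that has a short description and is almost as good against every balanced defense. This gives $\mathcal X$ and Properties 1 and 3 (Section 6).

Both stages use the following tools. The first is the reason that our error in the probability is multiplicative: we apply it separately to each outcome in which the attacker wins.

**Lemma 4.1** Let $w(I)\ge t$, where $t\le1$, and let $0<\gamma<1$. If a random set $J$ contains each $i\in I$ with probability at least $1-\gamma$, then $\Pr[w(J)\ge t-\sqrt\gamma]\ge1-\sqrt\gamma$.

*Proof:* We may assume $t>0$. By Markov's inequality, $w(I\setminus J)\le\sqrt\gamma\,w(I)$ with probability at least $1-\sqrt\gamma$. In that event $w(J)\ge(1-\sqrt\gamma)t\ge t-\sqrt\gamma$. ∎

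The second tool is the *grid* of integers $g_0=0$, $g_{j+1}=g_j+1+\lfloor\eta g_j\rfloor$. Rounding a nonnegative integer up or down to the grid changes it by a factor of at most $1+\eta$. Also $g_{j+1}>(1+\eta)g_j$.

The third tool describes sorted vectors. A list of *rectangles*, with *heights* $s_j$ and *widths* $v_j$, defines on an ordered set of battlefields the *staircase* whose $i$-th entry is

$$\sum_{j:\,v_j\ge i}s_j.$$

Its cost is at most $s\cdot v$, with equality if no width exceeds the number of battlefields. A nonincreasing vector with entries among $0=\ell_0<\ell_1<\dots<\ell_r$ is a staircase: take $s_j=\ell_j-\ell_{j-1}$, and let $v_j$ count the entries that are at least $\ell_j$. The next lemma, proved in the appendix, rounds the widths of many rectangles simultaneously.

**Lemma 4.2** Given positive integers $s_1,\dots,s_d$, one can enumerate a set $\mathcal V(s)\subseteq\mathbb Z_{\ge0}^d$ of size $O(N^2)\cdot(1/\eta)^{O(d)}$ with the following properties. For every $v\in\mathbb Z^d_{\ge0}$ with $s\cdot v\le2N^2$:

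(a) there is $v'\in\mathcal V(s)$ with $v'\ge v$ and $s\cdot v'\le(1+\eta)\,s\cdot v$;

(b) there is $v'\in\mathcal V(s)$ with $v'\le(1+3\eta)v$ and $s\cdot v'\ge s\cdot v+\eta\sum_{j:\,v_j\ge1/\eta}s_jv_j$.

## 5 Details of Stage 1

Let $|y|\le m$. We number the battlefields of each class $c$ from $1$ to $k_c$. After a shuffle, we may assume that $y$, and hence $y^\downarrow$, is nondecreasing within each class.

For a light class $c$, put $\sigma_c=\sum_{i\in c}\lfloor\eta y_i\rfloor$, and let $\sigma=\sum_c\sigma_c$. Then $|y^\downarrow|\le m-\sigma$. We modify $y^\downarrow$ in four steps, which together spend at most these $\sigma$ spare troops.

*Step 1: coarsening the light classes.* For each light class put

$$j_c=\left\lceil\frac{K\sigma_c}{\sigma}\right\rceil,\qquad s_c=1+\left\lfloor\frac{j_c\sigma}{4Kk_c}\right\rfloor,$$

with $j_c=0$ if $\sigma=0$. Then

$$\sum_cj_c\le2K,\qquad\sum_ck_c(s_c-1)\le\frac\sigma2,\qquad s_c\ge\frac{\sigma_c}{4k_c}. \tag{5}$$

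Obtain $z$ from $y^\downarrow$ by rounding each entry of a light class $c$ up to a multiple of $s_c$. By (5), $|z|\le m-\sigma/2$.

*Step 2: finding the gaps.* Put $\alpha=1/(1+3\eta)$. In each class $c$, heavy or light, let

$$h=\lceil\alpha k_c\rceil,\qquad T_c=z_h,\qquad D_i=\max(T_c-z_i,0).$$

The gaps $D_i$ are nonincreasing and vanish for $i\ge h$. At least $(1-\alpha)k_c\ge2\eta k_c$ positions satisfy $i\ge h$. For a light class this gives $\sigma_c\ge2\eta k_c\lfloor\eta y_h\rfloor$, so $\lfloor\eta y_h\rfloor\le 2s_c/\eta$ by (5). Therefore

$$T_c\le y_h+s_c\le\frac1\eta+\frac{2s_c}{\eta^2}+s_c\le\frac{3s_c}{\eta^2}\qquad(c\text{ light}). \tag{6}$$

*Step 3: rounding the gaps.* In each class we extract from $D$ a part $E$, which is recorded exactly, and a staircase $D^\circ$.

- In a light class, put $E=0$ and $D^\circ=D$. By (6), $D^\circ$ is a staircase of $3/\eta^2$ rectangles of height $s_c$, some possibly of width zero.
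- In a heavy class, let $H=D_{1/\eta}$, or $H=0$ if $k_c<1/\eta$. Put $E_i=\max(D_i-H,0)$, which vanishes for $i\ge1/\eta$. Let $D_i^\circ$ be $\min(D_i,H)$ rounded down to the grid. Then $D^\circ$ is a staircase whose levels are the grid points up to $m$. Each of its nonzero widths is at least $1/\eta$, and $D-E\le(1+\eta)D^\circ$.

In both cases $E$ is nonincreasing and $E+D^\circ\le D$.

Since $T_c\le 2m$, the rectangles of all classes together have area at most $2km\le2N^2$. Apply Lemma 4.2(b) to this combined list, and let $D'$ consist of the resulting staircases. In class $c$ the new widths are at most $(h-1)/\alpha<k_c$, so the cost of $D'$ equals its total area. By the lemma, this exceeds $|D^\circ|$ by at least $\eta$ times the cost of $D^\circ$ on the heavy classes. Hence $|D'|\ge|D|-|E|$. Setting

$$z_i'=T_c-E_i-D_i',$$

and using $T_c-D_i\le z_i$, we get $|z'|\le|z|$.

If a new width is at least $i$, then the old width was at least $\lceil\alpha i\rceil$. Thus $D'_i\le D^\circ_{\lceil\alpha i\rceil}$. Also $E_i\le E_{\lceil\alpha i\rceil}$ and $\lceil\alpha i\rceil\le h$. Consequently

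$$T_c\ \ge\ z_i'\ \ge\ T_c-D_{\lceil\alpha i\rceil}\ =\ z_{\lceil\alpha i\rceil}\ \ge\ y^\downarrow_{\lceil\alpha i\rceil}. \tag{7}$$

*Step 4: guarding the light battlefields.* Let $a^*$ be the largest $a\in\{0,\dots,n\}$ with $|f(a)|\le\sigma/2$. Put $z''=z'+f(a^*)$, so that $|z''|\le m$. Finally, define

$$y_i'=\begin{cases}\lfloor z_i''/(1-\eta)\rfloor,& i\text{ light},\\ z_i'',& i\text{ heavy}.\end{cases}$$

This is the coordinatewise largest allocation with $(y')^\downarrow\le z''$. In particular $|(y')^\downarrow|\le m$ and $z''\le y'\le2z''$. By (7), in every class,

$$y_i'\ge y_{\lceil\alpha i\rceil}. \tag{8}$$

**Lemma 5.1** The allocation $y'$ is balanced.

*Proof:* If $a\le a^*$, then $y'\ge f(a^*)\ge f(a)$. If $a>a^*$, then $\sigma/2<|f(a)|$. By (6), (5) and (3),

$$\sum_{c\subseteq F_a}k_cT_c\le\frac3{\eta^2}\Big(|F_a|+\frac\sigma2\Big)\le\frac6{\eta^2}|f(a)|.$$

Using (7) and (3), we conclude that

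$$\sum_{i\in F_a}y_i'\le2\Big(\frac{6}{\eta^2}+1\Big)|f(a)|\le\eta^{-3}|f(a)|\le\eta^2a\,w(F_a).\qquad∎$$

*The set $\mathcal Y$.* The allocation $y'$ is determined by the following data:

- the integers $\sigma$ and $a^*$, with $O(N^2)$ choices;
- the numbers $j_c$, with at most $\binom{3K}{K}$ choices by (5);
- the integers $T_c/s_c$ for the light classes, with $(1/\eta)^{O(K)}$ choices by (6);
- $T_c$ and $E$ for the heavy classes, with at most $(m+1)^{1/\eta}$ choices per class;
- a member of $\mathcal V(s)$, where the preceding data determine the heights $s$, and the number of rectangles is $d=O(\eta^{-3}\log(N/\eta))$.

There are $(N/\eta)^{O(\eta^{-3}\log(1/\eta))}$ choices in all. We enumerate them, and let $\mathcal Y$ consist of the resulting vectors $y'$ that are nonnegative, are balanced, and satisfy $|(y')^\downarrow|\le m$. The allocation constructed above is among them.

*Proof of Property 2:* In a class $c$, consider the $k_c\times k_c$ matrix whose $(i,j)$ entry is the length of $[\alpha(i-1),\alpha i]\cap[j-1,j]$. Its rows sum to $\alpha$, its columns sum to at most $1$, and its positive entries have $j\le\lceil\alpha i\rceil$. Increase its entries to make it doubly stochastic. By the Birkhoff–von Neumann theorem, the result is a convex combination of permutation matrices. So there is a random permutation $\tau$ of the class with

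$$\Pr\big[\tau(i)\le\lceil\alpha i\rceil\big]\ge\alpha\ge1-3\eta\qquad\text{for every }i.$$

Do this in every class, and put $Y_i=y_{\tau(i)}$. Then $Y$ is a random shuffle of $y$. By (8), $\Pr[Y_i\le y_i']\ge1-3\eta$ for every battlefield $i$.

Fix $x$ and a shuffle $\pi$ with $U(\pi x,y')\ge t$. Each battlefield that $\pi x$ wins against $y'$ is won against $Y$ with probability at least $1-3\eta$. By Lemma 4.1, $U(\pi x,Y)\ge t-\delta$ with probability at least $1-\delta$. Averaging over $\pi$ gives

$$P_{t-\delta}(x,y)=\mathbb E\,P_{t-\delta}(x,Y)\ge(1-\delta)P_t(x,y').\qquad∎$$

## 6 Details of Stage 2

Let $|x|\le n$. Rank all battlefields in nonincreasing order of $x_i$. Call the first $R$ of them *leading* (all of them, if there are fewer than $R$). Let $a$ be the number of troops on the other battlefields. We obtain a random allocation $X$ from $x$ as follows.

1. Set to zero the light entries that are leading or satisfy $x_i>aw_i/\eta$. The set $Z$ of these battlefields has weight at most $R\eta^2+\eta\le2\eta$.
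2. Choose $r\in\{1,\dots,R\}$ uniformly, and set to zero all entries whose rank is $r$ modulo $R$.
3. Multiply every light entry by $1+2\eta$ and round down to an integer.
4. Choose a *probe* $Q\subseteq F_a$. If $w(F_a)\le2$, take $Q=F_a$. Otherwise, lay out the battlefields of $F_a$ as consecutive arcs of lengths $w_i$ on a circle of length $w(F_a)$. Choose a uniformly random arc of length $2$, and let $Q$ be the set of battlefields that it meets. Raise each entry $i\in Q$ to at least $\lfloor\eta aw_i\rfloor+1$.
5. Set to zero every light entry $i$ that is at most $f_i(a)$. This does not affect $Q$.

**Lemma 6.1** If $y$ is balanced, $t\le1$ and $U(x,y^\downarrow)\ge t$, then $\Pr[U(X,y)\ge t-\delta]\ge1-\delta$.

By (4), it suffices to prove the lemma in the following two cases.

### 6.1 The Case $y\ge f(a)$ or $w(F_a)\le2$

Here Step 5 gives up no battlefield. If $y\ge f(a)$, the entries that it removes were losing anyway. If $w(F_a)\le2$, then $Q=F_a$, and $f(a)$ vanishes outside $F_a$, so Step 5 changes nothing.

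Let $i\notin Z$ satisfy $x_i>y_i^\downarrow$, and suppose that Step 2 spares $i$, which has probability $1-12\eta$. We claim that $X_i>y_i$. This is immediate if $i$ is heavy. If $i$ is light, it suffices to show that $\lfloor(1+2\eta)x_i\rfloor>y_i$. Were this false, we would have

$$y_i^\downarrow\ge(1-\eta)y_i>(1-\eta)\big((1+2\eta)x_i-1\big)>x_i-1,$$

contradicting $x_i>y_i^\downarrow$.

The battlefields $i\notin Z$ with $x_i>y_i^\downarrow$ weigh at least $t-2\eta$. Lemma 4.1 with $\gamma=12\eta$ now proves Lemma 6.1 in this case, because $2\eta+\sqrt{12\eta}\le\delta$.

### 6.2 The Case $w(F_a)>2$ and $\sum_{i\in F_a}y_i\le\eta^2a\,w(F_a)$

Here the probe alone reaches the target. Note that $a>0$, since $F_a$ is nonempty. Call $i\in F_a$ *strong* if $y_i>\eta aw_i$. The strong battlefields weigh at most $\eta\,w(F_a)$, so they cover an expected length of at most $2\eta$ of the random arc.

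With probability at least $1-2\eta$, they cover length at most $1$. The other members of $Q$ then weigh at least $1\ge t$, and the attacker wins all of them by Step 4. This completes the proof of Lemma 6.1. ∎

### 6.3 Concluding Stage 2

It remains to give $X$ a short description within the budget. Call the heavy leading battlefields *reserved*. We keep their entries exactly and round every other entry of $X$ up to the grid.

After this rounding, a nonzero entry in a light class of weight $w$ lies in

$$(\eta^5aw,\ 4aw/\eta].$$

The lower bound comes from Step 5. The upper bound comes from Steps 1 and 3, together with $\lfloor\eta aw\rfloor+1\le2\eta aw$ on $F_a$. This interval contains $O(\eta^{-1}\log(1/\eta))$ grid points. In a heavy class, the unreserved entries are grid points up to $2n$.

Sort the unreserved entries of each class in nonincreasing order, and write them as a staircase with these levels. The heights $s$ depend only on $a$, and the total number of rectangles is

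$$d=O\big(\eta^{-2}\log(1/\eta)\log(N/\eta)\big).$$

Apply Lemma 4.2(a) to the combined list of rectangles, whose area is at most $2n$ by the estimates below. Let $x'$ be the resulting allocation, including the reserved entries. Some shuffle of $x'$ is coordinatewise at least $X$.

*The cost of $x'$.* For each $j\ge0$, the entry of $x$ of rank $r+jR$ is at least each of the entries of ranks $(j+1)R+1,\dots,(j+2)R$. So the entries of $x$ selected in Step 2 sum to at least $a/R$. After that step the cost is therefore at most $n-12\eta a$.

Step 3 adds at most $2\eta a$. Since $w(Q)\le2+2\eta^2\le3$, Step 4 adds at most $6\eta a$. The unreserved entries of $X$ thus sum to at most $(1+8\eta)a$. The grid and Lemma 4.2(a) multiply this sum by at most $(1+\eta)^2$, which adds at most $3\eta a$. Altogether,

$$|x'|\le n-12\eta a+11\eta a\le n.$$

*The set $\mathcal X$.* The allocation $x'$ is determined by $a$, by at most $R$ reserved battlefields and their entries, and by a member of $\mathcal V(s)$. We enumerate these data and let $\mathcal X$ consist of the resulting allocations of cost at most $n$. This takes time $(N/\eta)^{O(\eta^{-2}\log^2(1/\eta))}$.

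*Proof of Property 1:* Let $y\in\mathcal Y$. For each shuffle $\pi$ with $U(\pi x,y^\downarrow)\ge t$, apply Lemma 6.1 to the balanced allocation $\pi^{-1}y$. Averaging over $\pi$ gives

$$\mathbb E\,P_{t-\delta}(x',y)\ge\mathbb E\,P_{t-\delta}(X,y)\ge(1-\delta)P_t(x,y^\downarrow).\qquad∎$$

*Proof of Property 3:* If the weights total at most $1$, then $Q=F_a$ and Step 5 changes nothing. Choose the residue $r$ whose battlefields have the least weight, which is at most $1/R=12\eta$. Outside these battlefields and $Z$, we have $X\ge x$. The exceptional weight is at most $14\eta$. ∎

This completes the proof of Theorem 3.1.

# APPENDIX

## A Missing Proofs

*Proof of Lemma 4.2:* For an integer $0\le S\le2N^2$, put

$$q_j=\max\left\{1,\left\lfloor\frac{\eta S}{ds_j}\right\rfloor\right\}.$$

Let $\mathcal V(s)$ consist of all vectors of the following form, for some such $S$. Each coordinate is either an integer in $[0,1/\eta)$ or a multiple $b_jq_j$, and the nonnegative integer multipliers $b_j$ sum to at most $3d/\eta$. The number of these vectors is at most

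$$(2N^2+1)\,(1/\eta+1)^d\binom{3d/\eta+d}{d}=O(N^2)\cdot(1/\eta)^{O(d)}.$$

Since $q_j\ge\eta S/(2ds_j)$, for every set $J$ of indices,

$$S=\sum_{j\in J}s_jv_j\quad\Rightarrow\quad\sum_{j\in J}\frac{v_j}{q_j}\le\frac{2d}\eta. \tag{9}$$

For (a), take $S=s\cdot v$ and $v_j'=q_j\lceil v_j/q_j\rceil$. By (9), the multipliers sum to at most $2d/\eta+d\le 3d/\eta$. Moreover,

$$s\cdot v'-S\le\sum_js_j(q_j-1)\le\eta S.$$

For (b), let $J=\{j:v_j\ge1/\eta\}$ and $S=\sum_{j\in J}s_jv_j$. Put $v_j'=q_j\lfloor(1+3\eta)v_j/q_j\rfloor$ for $j\in J$, and $v_j'=v_j$ otherwise. Then $v'\le(1+3\eta)v$, and $v'\in\mathcal V(s)$ by (9).

Let $j\in J$. If $q_j=1$, then $v_j'\ge(1+3\eta)v_j-1\ge(1+2\eta)v_j$. If $q_j>1$, then $s_jq_j\le\eta S/d$. In both cases

$$s_jv_j'\ge(1+2\eta)s_jv_j-\eta S/d.$$

Summing over $j\in J$ gives $s\cdot v'\ge s\cdot v+\eta S$. ∎

**Lemma A.1** In a rounded game, $P_t(x,y)$ can be computed exactly in time polynomial in $k$, $1/\eta$ and the bit length of $(x,y,t)$.

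*Proof:* We use rook numbers, as in [11]. Fix a class $c$, sort its attacking entries so that $x_1\le\dots\le x_{k_c}$, and let $b_i$ count its defending entries that are smaller than $x_i$. Let $r_{i,j}$ count the matchings of size $j$ between the first $i$ attacking entries and the defending entries in which the attacker wins every pair. The sets of entries beaten by $x_1,x_2,\dots$ are nested, so

$$r_{i,j}=r_{i-1,j}+(b_i-j+1)\,r_{i-1,j-1},$$

with $r_{i,0}=1$ and $r_{0,j}=0$ for $j>0$.

Let $V_c$ be the number of battlefields won in $c$ under a uniformly random shuffle. A given matching of size $j$ occurs with probability $(k_c-j)!/k_c!$. Hence

$$\mathbb E\,\zeta^{V_c}=\sum_j\mathbb E\binom{V_c}{j}(\zeta-1)^j=\sum_jr_{k_c,j}\,\frac{(k_c-j)!}{k_c!}\,(\zeta-1)^j,$$

which gives the distribution of $V_c$.

The variables $V_c$ are independent. All weights are multiples of $\eta^2/k$ and total at most $k$, so the weight won takes at most $k^2/\eta^2+1$ values. Convolving over the classes gives its distribution, and hence $P_t(x,y)$. All probabilities involved have the common denominator $\prod_ck_c!$, which has $O(k\log k)$ bits. ∎
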